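\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\A{{\mathbb A}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\L{\mathscr{L}}\def\M{\mathscr{M}}\def\OO{\mathscr{O}}\def\D{\mathscr{D}}
\def\HH{\mathcal{H}}\def\T{\mathcal{T}}\def\fa{\mathfrak{a}}\def\e{\mathbf{e}}
\def\U{\mathrm{U}}\def\SU{\mathrm{SU}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[The sharp size of reflective obstructions]{The sharp size of the reflective obstructions of unitary modular varieties}
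\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflective obstruction of an $n$-dimensional unitary modular variety is measured by the infimum $a_0$ of the weights $a$ for which $a$ times the Hodge bundle minus the branch divisor is big. We determine $a_0$ up to a factor $1+o(1)$ as $n\to\infty$, uniformly in the imaginary quadratic field and in the Hermitian lattice. We also prove, with no hypothesis on the lattice or the field, that $a_0<56/n$ for $n\geq 56$, and that this fails if $56/n$ is replaced by $49/n$. Away from the Gaussian and Eisenstein fields, weight one suffices as soon as $n\geq 24$; the previous bound was $n>207$, for odd discriminants. The lower bound for $a_0$ combines partial Bergman kernels with a Poisson law for mirrors, which we derive from the Siegel--Weil formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

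\section{Introduction}
Modular varieties attached to large data are expected to be of general type. For orthogonal groups this was established by Gritsenko--Hulek--Sankaran \cite{GHS,GHS2} and Ma \cite{Ma}. One step in such proofs is to find many modular forms that vanish to high order along the ramification divisor. For ball quotients this step, the \textit{reflective obstruction}, was studied by Maeda \cite{Maeda} and then by Horinaga--Maeda--Yamauchi \cite{HMY}. These works give sufficient conditions for the forms to exist. In this paper we find the true size of the obstruction in large dimension.

\subsection{Unitary modular varieties}
Let $F$ be an imaginary quadratic field of discriminant $-D$. Throughout, $L$ is a Hermitian $\OO_F$-lattice of signature $(1,n)$ with $n>2$, not necessarily free or integral. Let $\D_L$ be its complex ball and $X_L=\U(L)\backslash\D_L$. On the toroidal compactification of $X_L$ we have the Hodge bundle $\L$ and the closure $\overline{B_d}$ of the reduced branch divisor of index $d\in\{2,3,4,6\}$. For real $a>0$ put
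\[
\M(a)=a\L-\sum_d\frac{d-1}{d}\overline{B_d},\qquad a_0(L)=\inf\{a>0\mid \M(a)\text{ is big}\}.
\]
Thus $\M(a)$ is big exactly when $a>a_0(L)$. Bigness passes to the corresponding divisor for any subgroup of finite index in $\U(L)$.

The main theorem of \cite{Maeda} states that, for an integer $a\geq1$ and primitive $L$, the divisor $\M(a)$ is big when $n$, or the product of the primes dividing both $D$ and $\det L$, is large. It assumes a condition $(\heartsuit)$, which says that certain stabilizers are parahoric at every prime. For odd $D$, this condition was removed in \cite{HMY} using the volume formula of Maeda--Ohara \cite{MO}. There it is shown that $\M(1)$ is big with finitely many exceptions, and with none in each of the ranges
\[
n>207,\ D>6;\qquad n>13,\ D>2557;\qquad n>3,\ D>80267 .
\]

\subsection{Main results}
Define
\[
\delta_d=\frac{\overline{B_d}\cdot\L^{n-1}}{d\,\L^n},\qquad \beta(L)=\max_d\,(d-1)\,\delta_d^{1/n}.
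\]
The numbers $\delta_d$ can be computed from local densities (Proposition \ref{prop:mass}). Intersecting $\M(a)$ with $\L^{n-1}$ gives the elementary bound $a_0(L)\geq\sum(d-1)\delta_d$. The truth is governed by the $n$-th roots of the $\delta_d$, which are far larger.

\begin{thm}[Subsection \ref{sub:main}]\label{thm:main}
For every $\varepsilon>0$ there is an $n_0$ such that, for every $F$ and every $L$ with $n\geq n_0$,
\[
(1-\varepsilon)\beta(L)\leq a_0(L)\leq(1+\varepsilon)\beta(L).
\]
\end{thm}

The upper bound can be made explicit. Put
\[
(n_F,c_F)=\begin{cases}
(56,\ 10\pi e/\sqrt3)&(D=3),\\
(46,\ 3\sqrt2\,\pi e)&(D=4),\\
(24,\ 4\pi e/\sqrt D)&(D>4).
\end{cases}
\]

\begin{thm}[Subsection \ref{sub:explicit}]\label{thm:explicit}
Let $F$ and $L$ be arbitrary.
\begin{enumerate}
\item If $n\geq n_F$, then $\M(a)$ is big for all $a\geq n_F/n$, and in particular for all $a\geq 1$.
\item $\M(1)$ is also big if $n\geq13$ and $D\geq35$, if $n\geq4$ and $D\geq1000$, or if $D\geq3000$.
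\item For each real $a>0$, there are only finitely many pairs $(F,L)$, in all dimensions $n>2$ together and up to scaling, for which $\M(a)$ is not big.
\end{enumerate}
\end{thm}

Part (3) contains the main theorem of \cite{Maeda} without $(\heartsuit)$, and extends the finiteness theorem of \cite{HMY} to all fields and weights. The order $1/n$ in part (1) is optimal, and we find the best asymptotic constant.

\begin{thm}[Subsection \ref{sub:constant}]\label{thm:constant}
Fix $F$ and let $L$ run over the lattices of signature $(1,n)$. Then
\[
\lim_{n\to\infty}\ n\cdot\sup_L a_0(L)=c_F .
\]
\end{thm}

\begin{rem}
Since $10\pi e/\sqrt3=49.30\ldots$, the bound $56/n$ cannot be replaced by $49/n$. We do not determine the least dimension from which $\M(1)$ is always big. It is at most $56$. It is at least $14$, because Allcock's lattice of signature $(1,13)$ carries a form of weight $4$ whose divisor is the sum of the mirrors of order $3$ \cite{Allcock}, so that $a_0\geq8$. Also, the number $n_0$ in Theorem \ref{thm:main} is ineffective, as the uniformity in $F$ uses Siegel's bound for class numbers.
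\end{rem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Surround each mirror by a tube whose radius is dictated by $a$. Let $\Lambda$ be the mean number of tubes containing a point of $X_L$. We show that
\[
1-\Lambda\ \leq\ \frac{\vol\M(a)}{\vol(a\L)}\ \leq\ \text{the proportion of $X_L$ outside all tubes}.
\]
The first inequality is the quasi-pullback argument of \cite{GHS2,Ma,Maeda}. The second uses the forbidden region of a partial Bergman kernel, a notion studied by Berman \cite{Berman} and Ross--Singer \cite{RS}; for related estimates on tubes see Hwang--To \cite{HT}.

The main work is to prove that, for a suitable family of mirrors, the number of tubes containing a random point is asymptotically a Poisson variable. The model is the theorem of Rogers \cite{Rogers} and S\"odergren \cite{Sodergren} on random Euclidean lattices. Here the moments are given by the Siegel--Weil formula, and we need bounds for $p$-adic oscillatory integrals that are uniform over all Jordan types. It follows that the volume of $\M(a)$ drops abruptly near $a=\beta(L)$. Its $n$-th root is concave, so it must reach zero soon afterwards.

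\subsection{Organization of the paper}
Section \ref{sec:tubes} compares volumes of divisors with tubes. Section \ref{sec:branch} computes the degrees of the branch divisors, and Section \ref{sec:local} contains the local estimates. The Poisson law is proved in Section \ref{sec:poisson}, and the theorems above in Section \ref{sec:conclusion}.

\section{Dimension estimates and tubes}\label{sec:tubes}
Put $N=n+1$ and $V=L\otimes\Q$. Let $h$ be the negative of the given Hermitian form, and write $h(x)=h(x,x)$. We denote by $w$, $h_F$ and $\chi$ the number of units, the class number and the quadratic character of $F$, and we put $y_+=\max(y,0)$.

A \textit{mirror} is a component of the ramification divisor of $\D_L\to X_L$. It has the form $H=x^\perp$ with $x\in V$ and $h(x)>0$. Its ramification index $d_H$ is the number of $\xi\in\OO_F^\times$ for which
\begin{equation}\label{eq:reflection}
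z\longmapsto z-(1-\xi)\frac{h(z,x)}{h(x)}x
\end{equation}
preserves $L$; see \cite{Behrens} and \cite[Section 3]{Maeda}. We measure the distance from $H$ by
\[
t_H(z)=1+\frac{|h(x,z)|^2}{h(x)|h(z)|}.
\]
In the unit ball model, let $\omega=\frac{1}{2\pi i}\partial\bar\partial\log(1-|z|^2)$ be the Chern form of $\L$. We write $\P$ for the probability measure on $X_L$ proportional to $\omega^n$, and $\E$ for expectations. For a $\U(L)$-stable set $\HH$ of mirrors put
\[
\delta(\HH)=\sum_{H\in\U(L)\backslash\HH}\frac{\int_{\Gamma_H\backslash H}\omega^{n-1}}{d_H\int_{X_L}\omega^n},
\]
where $\Gamma_H$ is the stabilizer of $H$. By \cite{Mumford} these integrals are intersection numbers, so $\delta_d=\delta(\{H\mid d_H=d\})$.

\begin{lem}\label{lem:tube}
For $t\geq1$ we have $\E\,\#\{H\in\HH\mid t_H<t\}=\delta(\HH)(t^n-1)$.
\end{lem}
\begin{proof}
Take $H=\{z_n=0\}$, write $z=(z',z_n)$, and put $\rho=|z_n|^2/(1-|z'|^2)$. Then $t_H=(1-\rho)^{-1}$. The density of $\omega^n$ is $n!\,\pi^{-n}(1-|z|^2)^{-N}$. Integrating it over the fibres of $\{t_H<t\}\to H$ gives $(t^n-1)\omega^{n-1}$. Now unfold, noting that the reflections in $H$ act on each fibre through a group of order $d_H$.
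\end{proof}

It is convenient to use the variable $s=1/a$. Put
\[
v(s)=\frac{\vol(s\M(1/s))}{\vol(\L)},\qquad
\Lambda(s)=\sum_d\delta_d\bigl((1+(d-1)s)^n-1\bigr).
\]
The function $v$ is continuous, it is positive exactly when $\M(1/s)$ is big, and $v^{1/n}$ is concave where it is positive \cite[Corollary 4.12]{LM}.

\begin{prop}\label{prop:sandwich}
For all $s>0$,
\[
1-\Lambda(s)\leq v(s)\leq\P\bigl(t_H\geq1+(d_H-1)s\text{ for every mirror }H\bigr).
\]
\end{prop}
\begin{proof}
By continuity we may take $s$ rational. Let $k$ be large and divisible. The sections of $ks\M(1/s)$ form the space $M_k(s)$ of modular forms of weight $k$ that vanish to order at least $ks(d_H-1)$ along every $H$. By proportionality (\cite{Mumford}, \cite[Section 2]{Maeda}), the space of all forms of weight $k$ has dimension $(1+o(1))\frac{k^n}{n!}\int_{X_L}\omega^n$.

The order $j$ of a form along $H$ is divisible by $d_H$, and its leading Taylor coefficient is a form of weight $k+j$, with a character, for $\Gamma_H$. Hence the number of conditions imposed by $H$ is at most
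\[
(1+o(1))\sum_{\substack{0\leq j<ks(d_H-1)\\ d_H\mid j}}\frac{(k+j)^{n-1}}{(n-1)!}\int_{\Gamma_H\backslash H}\omega^{n-1}
\sim\frac{k^n}{n!}\,\frac{(1+(d_H-1)s)^n-1}{d_H}\int_{\Gamma_H\backslash H}\omega^{n-1}.
\]
This proves the first inequality.

Cusp forms have bounded codimension in the space of forms of weight $k$. Let $P_k$ be their Bergman function, that is, the sum of $\|f(z)\|^2=|f(z)|^2(1-|z|^2)^k$ over an orthonormal basis for the measure $\omega^n$. Let $P_{k,s}\leq P_k$ be the Bergman function of the cusp forms in $M_k(s)$. For $k>2n$, Godement's formula \cite{Godement} writes $P_k(z)$ as $\binom{k-1}{n}$ times a series over $g\in\U(L)/\OO_F^\times$. This series converges absolutely and locally uniformly. Its identity term is $1$, and its $g$-th term has absolute value $\cosh^{-k}\operatorname{dist}(z,gz)$. So $n!\,k^{-n}P_k$ is locally uniformly bounded and tends to $1$ almost everywhere. Its integral tends to $\int_{X_L}\omega^n$, so by Scheff\'e's lemma it tends to $1$ in $L^1$.

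It therefore suffices to show that $k^{-n}P_{k,s}(z)\to0$ whenever $t_H(z)<1+\sigma$ for some $H$, where $\sigma=(d_H-1)s$. Choose coordinates with $H=\{z_n=0\}$ and $z=(0,\zeta)$. Then $\rho=|\zeta|^2$ is less than $\rho_0=\sigma/(1+\sigma)$. For $f\in M_k(s)$, the maximum principle for $f(0,z_n)/z_n^{k\sigma}$ gives
\[
\|f(z)\|^2\leq\left(\frac{\rho^\sigma(1-\rho)}{\rho_0^\sigma(1-\rho_0)}\right)^{k}\max_{|z_n|^2=\rho_0}\|f(0,z_n)\|^2 .
\]
The fraction is less than $1$, and the maximum is $O(k^n)$ for cusp forms of norm one. Hence $P_{k,s}(z)$ decays exponentially.
\end{proof}

\section{Branch divisors and the Siegel--Weil formula}\label{sec:branch}
\subsection{Preparation}
A subscript $p$ denotes tensor product with $\Z_p$; in particular $\OO_p=\OO_F\otimes\Z_p$. On $V_p$ we use the Haar measure that gives a lattice $M$ the volume $|\det M|_p$. On $V\otimes\R$ we use $(2/\sqrt D)^N$ times the Lebesgue measure in an orthonormal basis. Then $V(\A)/V$ has volume one. Let $\mu_c=dx/dh$ be the induced measure on the quadric $h(x)=c$, at any place. Let $\psi=\prod\psi_v$ be the standard character of $\A/\Q$, and let $G=\SU(V)$.

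\begin{thm}[{Weil \cite[Proposition 6, Th\'eor\`emes 2, 3, 5]{Weil}}]\label{thm:weil}
Let $N\geq2r+2$ and let $\Phi=\prod\Phi_v$ be a Schwartz--Bruhat function on $V(\A)^r$. The image of $\Phi\,dx$ under the Gram map has a continuous density $F_\Phi(T)$ with respect to the Tamagawa measure on adelic Hermitian matrices. It is the product of the integrals of the $\Phi_v$ against $dx/dT$ over the linearly independent tuples with Gram matrix $T$. For rational $T$,
\[
\int_{G(\Q)\backslash G(\A)}\sum_x\Phi(g^{-1}x)\,dg=F_\Phi(T),
\]
where $dg$ has total mass one and $x\in V^r$ runs over the linearly independent tuples with Gram matrix $T$.
\end{thm}

The formula is often stated for $\U(V)$. The two averages agree, because the stabilizer of a tuple contains the unitary group of a non-degenerate line. If the finite part of $\Phi$ is invariant under $\prod_p\SU(L_p)$, strong approximation turns the left side into an average over $\SU(L)\backslash G(\R)$.

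\subsection{Local reflective vectors}
Fix a divisor $d>1$ of $w$ and put $\xi_d=e^{2\pi i/d}$. Let
\[
\delta^{(d)}=\delta(\{H\mid d\text{ divides }d_H\})=\sum_{d\mid d'}\delta_{d'}.
\]
Let $p$ be a prime. We normalize valuations by $v_p(p)=1$. If $p$ ramifies, $p^{1/2}$ stands for the maximal ideal of $\OO_p$. Put $\gamma=v_p(1-\xi_d)$ and $\partial=v_p(D)/2$. There is at most one prime with $\gamma>0$, and for it $p^\gamma=|1-\xi_d|\leq2$. If $p=2$ ramifies, then $\gamma>0$.

Choose a Jordan splitting \cite{Jacobowitz}, indexed so that
\[
L_p=\bigoplus_bK_b,\qquad K_b^\vee=p^{\gamma-b}K_b .
\]
Here $b\in\Z$ if $p\nmid D$, and $b\in\frac12\Z$ otherwise. Let $J_p$ be the number of non-zero $K_b$. List the indices as $b_1\leq\dots\leq b_N$, repeating $b$ according to the rank of $K_b$. For $k\in\Z$ put
\[
M_k=L_p\cap p^{k-\gamma}L_p^\vee=\bigoplus_bp^{(k-b)_+}K_b,\qquad f(k)=\sum_j|b_j-k|.
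\]
Then $\vol(M_k)=p^{(\gamma-k)N-f(k)}$. Moreover, $h$ pairs the $b$-th summands of $M_k$ and $M_l$ perfectly into
\begin{equation}\label{eq:pairing}
p^{(k+l)/2-\gamma+(|b-k|+|b-l|)/2}\OO_p .
\end{equation}

For $c\in\Q_p^\times$ with $v_p(c)=k$, let
\[
\Omega_p(c)=\{x\in M_k\mid h(x)=c,\ x\text{ is primitive in }L_p\}.
\]
These are the primitive vectors of norm $c$ for which \eqref{eq:reflection}, with $\xi=\xi_d$, preserves $L_p$. Define
\[
\alpha_p(c)=\frac{|c|_p\,\mu_c(\Omega_p(c))}{\vol(M_k)},\qquad
m_p(c)=|c|_p^{-n}\mu_c(\Omega_p(c))=\alpha_p(c)\,p^{\gamma N-f(k)}.
\]
Both depend only on $c$ modulo $\Nm\OO_p^\times$. Since $\epsilon\,\Omega_p(c)=\Omega_p(c\Nm\epsilon)$ for a unit $\epsilon$, every open subgroup $U\subset\OO_p^\times$ satisfies
\begin{equation}\label{eq:thick}
\vol(U\Omega_p(c))=\alpha_p(c)\vol(\Nm U)\vol(M_k),
\end{equation}
where $\Nm U$ is measured additively, with $\vol(\Z_p)=1$.

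\begin{lem}\label{lem:alpha}
Suppose that $\Omega_p(c)\neq\emptyset$, and let $k=v_p(c)$.
\begin{enumerate}
\item We have $k\leq b_N$, and $|b_j-k|\leq\gamma$ for some $j$. We call such $k$ \emph{admissible}.
\item We have $p^{-8N}\leq\alpha_p(c)\leq4$, and $\alpha_p(c)\leq2$ if $p\nmid D$.
\item Let $\gamma=0$ and let $n_k$ be the rank of $K_k$. Then $\alpha_p(c)=1-(\chi(p)/p)^{n_k}$ if $p\nmid D$, and $\alpha_p(c)=1\pm p^{-\lfloor n_k/2\rfloor}$ if $p\mid D$. In particular $1/2\leq\alpha_p(c)\leq2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $k>b_N$, no vector of $M_k$ is primitive. The second condition follows from \eqref{eq:pairing} with $l=k$.

(2) Apply \eqref{eq:thick} with $U=\OO_p^\times$. The set $U\Omega_p(c)$ lies in $M_k$. It contains $x+p^4M_k$ for each $x\in\Omega_p(c)$, because the elements of $1+p^3\Z_p$ are squares.

(3) The lattice $(M_k,h/c)$ is integral with unimodular constituent $K_k$, and its vectors of norm one are automatically primitive in $L_p$. By Hensel's lemma we only have to count vectors of norm one modulo $p$. This takes place in a non-degenerate Hermitian space of rank $n_k$ over $\OO_p/p$ if $p\nmid D$. If $p\mid D$, then $p$ is odd, and it takes place in a non-degenerate quadratic space of rank $n_k$ over $\mathbb F_p$. The standard counts give the formulas.
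\end{proof}

\subsection{Degrees}\label{sub:types}
The \textit{type} of a mirror $x^\perp$ with $d\mid d_H$ is the isometry class $\tau$ of the rank one lattice $Fx\cap L$. We represent $\tau$ by a pair $(\fa,c)$, meaning that $x$ can be chosen with $Fx\cap L=\fa x$ and $h(x)=c$. There are then $w$ such choices of $x$. Types correspond bijectively to pairs consisting of an ideal class $[\fa]$ and a number $c\Nm\fa\in\Q_{>0}$.

Let $\pi_p$ generate $\fa_p$ and put $c_p=c\Nm\pi_p$. The vectors just described are the $x\in V$ with $h(x)=c$ that lie in
\[
\Omega(\tau)=\prod_p\pi_p^{-1}\Omega_p(c_p).
\]
Let $\delta(\tau)$ be the value of $\delta$ on the set of mirrors of type $\tau$, so that $\delta^{(d)}=\sum_\tau\delta(\tau)$.

\begin{prop}\label{prop:mass}
We have $\displaystyle\delta(\tau)=\frac{(2\pi)^N}{w\,n!\,D^{N/2}}\prod_pm_p(c_p)$.
\end{prop}
\begin{proof}
Fix a base point of $\D_L$. In an orthonormal basis adapted to it, a real vector of norm $c$ is
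\begin{equation}\label{eq:polar}
x=\sqrt c\,(\sqrt{t_x}\,\e_x,\,x_0),\qquad \e_x\in S^{2n-1}\subset\C^n,\quad |x_0|^2=t_x-1,
\end{equation}
and $t_x$ is the value of $t_{x^\perp}$ at the base point. In these coordinates,
\[
\mu_c\{t_x<t\}=\frac{(2\pi)^Nc^n}{n!\,D^{N/2}}(t^n-1).
\]
Compare Theorem \ref{thm:weil} for $r=1$ with Lemma \ref{lem:tube}, and use the product formula for $c$.
\end{proof}

Two types lie in the same \textit{genus} if their $c_p$ agree modulo $\Nm\OO_p^\times$ for all $p$. Types in one genus have the same $\delta(\tau)$ and distinct ideal classes. The genus of $(\fa,c)$ contains $(\fa\mathfrak b\bar{\mathfrak b}^{-1},c)$ for every ideal $\mathfrak b$. By genus theory it therefore has at least $2^{-\omega(D)}h_F$ members, where $\omega(D)$ is the number of prime factors of $D$.

\section{Computation of local factors}\label{sec:local}
We use the following consequence of Parseval's identity. Let $\Psi$ be a bicharacter on a product of two compact abelian groups, with left kernel of finite index $I$. Then, for the Haar probability measures,
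\begin{equation}\label{eq:bilinear}
|\E\,\phi(x)\phi'(x')\Psi(x,x')|\leq I^{-1/2}\|\phi\|_2\|\phi'\|_2 .
\end{equation}
We apply it to $\Psi_u(x,x')=\psi_p(\Tr(u\,h(x,x')))$ on $M_k\times M_l$, for $u\in F_p^\times$. Let $\nu_1\leq\dots\leq\nu_N$ be the numbers $(|b_j-k|+|b_j-l|)/2$ in increasing order. For the two $\Q_p$-algebra maps $\iota\colon F_p\to\overline{\Q}_p$ put
\[
y_\iota=-v_p(\iota u)-\partial+\gamma-(k+l)/2 .
\]
By \eqref{eq:pairing}, the index is given by
\begin{equation}\label{eq:index}
\log_pI=\sum_\iota\sum_{j=1}^N(y_\iota-\nu_j)_+ .
\end{equation}

\subsection{The total mass}
Put $m_p=\sum_k\max_{v_p(c)=k}m_p(c)$ and $g_p=b_N-b_1$.

\begin{lem}\label{lem:total}
\begin{enumerate}
\item We have $m_p\leq4p^{\gamma N}\min\{1+p^{-N/2},\ (g_p+2)p^{-g_p}\}$.
\item If $\gamma=0$, then $m_p\leq1+p^{-\lfloor N/2\rfloor}$.
\item If $p=2$, $\gamma>0$ and $n\geq24$, then $m_2\leq1.01\cdot2^{\gamma N}$. For odd $D$ this bound can be halved.
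\end{enumerate}
\end{lem}
\begin{proof}
(1) The interval $[b_1,b_N]$ contains at most $\lfloor g_p\rfloor+1\leq p^{g_p}$ integers, and $f\geq g_p$ on it. At most one admissible $k$ lies outside it, and for that one $f(k)\geq g_p+N/2$. Now use $\alpha_p\leq4$.

(2) If $J_p=1$, this is Lemma \ref{lem:alpha} (3). Let $J_p>1$. Let $N'$ be the total rank of the $K_b$ with $b\in\Z$. Then $N-N'$ is even, as $\det L_p\in\Q_p$. If only one $k$ is admissible, then $f(k)\geq1$ and $m_p\leq2/p\leq1$. Otherwise $\sum p^{n_k}\leq p^{N'-1}+p$ and $f(k)\geq N'-n_k+(N-N')/2$. Hence
\[
m_p\leq(\max\alpha_p)\,p^{-(N-N')/2}(p^{-1}+p^{1-N'}).
\]
For $p\nmid D$ this is at most $\frac32(\frac12+\frac18)<1$. For $p\mid D$ it is at most $\max\{2(\frac13+\frac1{27}),\frac49\}<1$.

(3) The values of $f$ on $\Z$ are congruent modulo $1$. The function $f$ is convex, and no $b_j$ lies in the interior of an interval on which it is constant. So each value is taken by at most four admissible $k$. If $f\geq5$ on $\Z$, then $\sum2^{-f(k)}\leq1/4$, and Lemma \ref{lem:alpha} (2) gives the claim.

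Suppose that $f(k)<5$ for some $k\in\Z$. Then at least $N-9\geq16$ of the $b_j$ equal $k$. The other integers $l$ have $f(l)\geq16|l-k|$, and contribute less than $0.001\cdot2^{\gamma N}$. Let $v_2(c)=k$. Applying \eqref{eq:bilinear} and \eqref{eq:index} to $\psi_2(u\,h(x+x')/c)$ bounds the Gauss sums of $h/c$ on $M_k$. Fourier inversion then gives
\[
\alpha_2(c)\leq\int_{\Q_2}\min\bigl(1,2^{\partial-\gamma}|u|_2^{-1}\bigr)^{16}\,du .
\]
We always have $\partial-\gamma\leq1/2$, so the integral is less than $1.004$. For odd $D$ we have $\partial-\gamma=-1$, and it is less than $0.501$.
\end{proof}

\begin{prop}\label{prop:degree}
We have
\[
\delta^{(d)}\leq L(1,\chi)\frac{(2\pi/\sqrt D)^n}{n!}\prod_pm_p
\leq A_d\,\zeta(\lfloor N/2\rfloor)\,L(1,\chi)\,|1-\xi_d|^N\frac{(2\pi/\sqrt D)^n}{n!},
\]
where $A_6=1$ and $A_d=4$ otherwise. For $n\geq24$ one may take $A_2=A_4=1.01$, and $A_2=0.505$ if $D$ is odd.
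\end{prop}
\begin{proof}
Sum Proposition \ref{prop:mass} over the ideal classes and over $c\Nm\fa\in\Q_{>0}$. Then use $L(1,\chi)=2\pi h_F/(w\sqrt D)$ and Lemma \ref{lem:total}.
\end{proof}

We have $L(1,\chi)\leq1+\frac12\log D$ by \cite{Ramare}. Hence there is an absolute constant $C_0$ with
\begin{equation}\label{eq:C0}
(\delta^{(d)})^{1/n}\leq C_0/n,\qquad\beta(L)\leq C_0/n .
\end{equation}

\subsection{Oscillatory integrals at finite places}
Fix an integer $q\geq1$. In the rest of this section, the constants $C$ and the meaning of ``$n$ is large'' depend only on $q$.

Let $\Omega_p(c)$ and $\Omega_p(c')$ be non-empty, with $k=v_p(c)$ and $l=v_p(c')$. Let $x,x'$ be independent random points of these sets, distributed proportionally to $\mu_c$ and $\mu_{c'}$. Define
\[
\kappa_p(u)=\sup_{\epsilon\in\OO_p^\times}\ \sup_{|\phi|,|\phi'|\leq1}|\E\,\phi(x)\phi'(x')\Psi_{\epsilon u}(x,x')|\leq1 .
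\]

\begin{lem}\label{lem:kappa}
Put $Q=\sum_\iota\sum_{j\geq2}(y_\iota-\nu_j)_+$. Then
\[
\kappa_p(u)\leq8p^\partial\,(\alpha_p(c)\alpha_p(c'))^{-1/2}\,p^{-Q/2}.
\]
\end{lem}
\begin{proof}
Let $U$ be the group of units $\epsilon$ with $v_p(\iota\epsilon-1)\geq y_\iota-\nu_1$ for both $\iota$. By \eqref{eq:pairing}, $\Psi_u(\epsilon x,\bar\epsilon'x')=\Psi_u(x,x')$ for $\epsilon,\epsilon'\in U$. Choose $\epsilon,\epsilon'$ at random in $U$, and replace $\phi,\phi'$ by their conditional expectations given $\epsilon x$ and $\bar\epsilon'x'$. This turns the average into one over the open sets $U\Omega_p(c)\subset M_k$ and $\overline U\Omega_p(c')\subset M_l$. By \eqref{eq:thick} and \eqref{eq:bilinear},
\[
\kappa_p(u)\leq(\alpha_p(c)\alpha_p(c'))^{-1/2}\vol(\Nm U)^{-1}I^{-1/2}.
\]
Let $i=\min_\iota(y_\iota-\nu_1)_+$. If $p\nmid D$, then $i\in\Z$ and $\Nm U$ contains $\Z_p^\times\cap(1+p^i\Z_p)$. If $p\mid D$, it contains the squares of the elements of $\Z_p^\times\cap(1+p^{\lceil i\rceil}\Z_p)$. In both cases $\vol(\Nm U)\geq p^{-i-\partial}/8$. The factor $p^i$ is absorbed by the terms $j=1$ of \eqref{eq:index}.
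\end{proof}

The quantity that we need is
\[
Z_p(c,c')=\sum_{u\in F_p^\times/\OO_p^\times}|cc'\Nm u|_p^3\ \kappa_p(u)^{1/q}.
\]
In the next estimate, the factor $J_p$ will pay for the number of types.

\begin{prop}\label{prop:Z}
For large $n$,
\[
Z_p(c,c')\leq C_p\,|D|_p^{-3}\bigl(J_p^2\,m_p(c)m_p(c')\bigr)^{-3/n},
\]
where $C_p=Cp^{12/n}$ if $p\mid D$ or $p<2^{16}$, and $C_p=1+Cp^{-3}$ otherwise.
\end{prop}
\begin{proof}
We have $|cc'\Nm u|_p\leq|D|_p^{-1}p^{\sum y_\iota}$. The coset of $u$ is determined by the two numbers $y_\iota$, which are equal unless $p$ splits. Suppose that a real number $\nu$ satisfies
\begin{equation}\label{eq:decay}
\kappa_p(u)^{1/q}\leq p^{-6\sum_\iota(y_\iota-\nu)_+}\quad\text{for all }u .
\end{equation}
Summing geometric series, we then get
\begin{equation}\label{eq:geometric}
Z_p\leq|D|_p^{-3}p^{6\nu}\sum_up^{-3\sum_\iota|y_\iota-\nu|}\leq\left(\frac{1+p^{-3}}{1-p^{-3}}\right)^2|D|_p^{-3}p^{6\nu}.
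\end{equation}

\textit{Step 1: $p\mid D$ or $p<2^{16}$.} Let $\bar\nu$ be the mean of $\nu_2,\dots,\nu_N$. Then $Q\geq n\sum_\iota(y_\iota-\bar\nu)_+$ and $2n\bar\nu\leq f(k)+f(l)$. Define $\eta>0$ by $p^{n\eta}=8p^\partial(\alpha_p(c)\alpha_p(c'))^{-1/2}$. Lemma \ref{lem:alpha} gives $p^\eta\leq Cp^{1/n}$. By Lemma \ref{lem:kappa} and $\kappa_p\leq1$, condition \eqref{eq:decay} holds with $\nu=\bar\nu+2\eta$ once $n\geq12q$. The claim follows, since $p^{f(k)}\leq2^{N+2}/m_p(c)$, the same holds for $l$ and $c'$, and $J_p\leq N$.

\textit{Step 2: the other primes.} Now $\gamma=\partial=0$, both $k$ and $l$ occur among the $b_j$, and $\nu_1=|k-l|/2$. As $Q$ is an integer, Lemma \ref{lem:kappa} gives
\[
\kappa_p(u)\leq\min(1,16p^{-Q/2})\leq p^{-Q/4}.
\]
Let $m=\lfloor n/2\rfloor$ and let $\nu$ be the mean of $\nu_2,\dots,\nu_{m+1}$. Then \eqref{eq:decay} holds once $m\geq24q$. We have $m(\nu_{m+1}-\nu)\geq\nu_{m+1}-\nu_2$ and $n-m\geq m$, so
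\[
\sum_{j\geq2}\nu_j-n\nu\geq(n-m)(\nu_{m+1}-\nu)+\nu_N-\nu_{m+1}\geq\nu_N-\nu_2 .
\]
Putting $\sigma=\nu_1+\nu_N-\nu_2\in\frac12\Z$, we obtain
\begin{equation}\label{eq:gain}
p^{6\nu}\leq\bigl(p^{2\sigma-f(k)-f(l)}\bigr)^{-3/n}.
\end{equation}

Suppose that $\sigma>0$. At most $2\nu_1+1$ indices $b$ lie between $k$ and $l$. Each other index with $K_b\neq0$ gives a value $\nu_j\in[\nu_2,\nu_N]$, and each value comes from at most two such indices. Hence $J_p\leq2\sigma+3\leq8\sigma$, and $p^\sigma\geq4^{J_p}\geq2J_p$. Since $\alpha_p\leq2$, the claim follows from \eqref{eq:geometric} and \eqref{eq:gain}.

\textit{Step 3: the case $\sigma=0$.} Here $k=l$, all of $\nu_2,\dots,\nu_N$ equal the integer $\nu$, and $f(k)=n\nu$. If $\nu=0$, then $J_p=1$ and $m_p(c),m_p(c')\leq1+p^{-N}$, so \eqref{eq:geometric} suffices.

Let $\nu\geq1$. Then $J_p\leq3$, so $(J_p^2m_p(c)m_p(c'))^{-3/n}\geq36^{-3/n}p^{6\nu}$. In \eqref{eq:geometric}, all cosets except the one with both $y_\iota=\nu$ contribute $O(p^{6\nu-3})$ in total. We show that $\kappa_p(u)\leq1/2$ on that coset. This finishes the proof, because $2^{-1/q}\leq36^{-3/n}$ for large $n$.

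We may assume that $c'=c$. The lattice $(M_k,h/c)$ is the orthogonal sum of $\langle1\rangle$ and a lattice on which the form is divisible by $p^\nu$. So $\Psi_u$ factors through the first coordinates modulo $p^\nu$, and gives a perfect pairing $\Psi$ on $R=\OO_p/p^\nu$. These coordinates are uniformly distributed on the norm one group of $R$, which has at least $p^{\nu-1}(p-1)$ elements. Two applications of Cauchy--Schwarz give
\[
\kappa_p(u)^4\leq\sup_\Psi|\E\,\Psi(z_1-z_2,z_3-z_4)|,
\]
where the $z_i$ are independent and uniform in that group, and $\Psi$ runs over the pairings coming from the coset of $u$.

Outside an event of probability at most $2/(p-1)$, we have $z_1\not\equiv\pm z_2\pmod p$. Then $z=z_1-z_2$ has norm $\rho\not\equiv0,4\pmod p$. The element $z_1\bar z$ has both trace and norm equal to $\rho$, so $z$ leaves at most two possibilities for $z_1$. Outside the exceptional event, the law of $z$ thus has density at most $2p^2/(p-1)^2\leq3$ on $R$, and its $L^2$-norm is at most $\sqrt3$. The same holds for $z_3-z_4$. By \eqref{eq:bilinear}, $\kappa_p(u)^4\leq4/(p-1)+3/p<1/16$.
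\end{proof}

\subsection{The real place}
Let $t>2$ and $c,c'>0$. Let $x,x'$ be independent real vectors of norms $c,c'$, distributed proportionally to $\mu_c,\mu_{c'}$ on the shells $t/2<t_x<t$. Define $\kappa_\infty(u)$ as the supremum of $|\E\,\phi(x)\phi'(x')\psi_\infty(\Tr(u\,h(x,x')))|$ over $|\phi|,|\phi'|\leq1$.

\begin{lem}\label{lem:real}
For large $n$ and $u\in\C^\times$, we have $\kappa_\infty(u)^{1/q}\leq C\bigl(n/(t^2cc'|u|^2)\bigr)^3$.
\end{lem}
\begin{proof}
In \eqref{eq:polar}, the direction $\e_x$ is uniform and independent of $x_0$. Condition on $x_0$ and $x'_0$. Up to a rotation and a constant factor, the kernel becomes $\exp(i\varrho\operatorname{Re}\langle\e_x,\e_{x'}\rangle)$ with $\varrho\geq2\pi t|u|\sqrt{cc'}$.

A real coordinate of $\e_x$ has density proportional to $(1-X^2)^{n-3/2}$. For fixed $j$ and large $n$, the $j$-th derivative of this density has $L^1$-norm $O_j(n^{j/2})$. So its Fourier transform satisfies $|\vartheta(\varrho)|\leq C(\sqrt n/\varrho)^{12q}$. By Cauchy--Schwarz, the square of our conditional average is at most
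\[
\E\,\bigl|\vartheta(\varrho|\e-\e'|)\bigr|\leq C(\sqrt n/\varrho)^{12q}\,\E\,|\e-\e'|^{-12q},
\]
with $\e,\e'$ independent and uniform on the sphere. The last expectation is bounded for large $n$.
\end{proof}

\section{Volume estimation}\label{sec:poisson}
This section bounds the part of $X_L$ that is far from all mirrors.

\begin{thm}\label{thm:void}
Fix $\lambda>0$. If $n$ is large in terms of $\lambda$ alone, then for all $F$, $L$ and $d$ with $\delta^{(d)}>0$,
\[
\P\bigl(t_H\geq(4\lambda/\delta^{(d)})^{1/n}\text{ for every mirror $H$ with }d\mid d_H\bigr)\leq2e^{-\lambda}.
\]
\end{thm}

Put $J=\prod_pJ_p$. By Lemma \ref{lem:alpha} (1), at most $3h_FJ$ types occur. Let $\T$ be the set of types with
\begin{equation}\label{eq:heavy}
\delta(\tau)\geq\delta^{(d)}/(6h_FJ).
\end{equation}
It is a union of genera, and $\delta(\T)=\sum_{\tau\in\T}\delta(\tau)\geq\delta^{(d)}/2$. Define $t$ by
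\[
\delta(\T)\,(1-2^{-n})\,t^n=\lambda .
\]
Then $\lambda\leq\delta^{(d)}t^n\leq4\lambda$. In particular $t>2$ for large $n$, by \eqref{eq:C0}.

Call a mirror $H=x^\perp$ \textit{near} $z\in\D_L$ if its type lies in $\T$ and $t/2<t_H(z)<t$. Its \textit{direction} $\e_H$ is the normalized projection of $x$ to $z^\perp$, defined up to a phase. Mirrors are \textit{independent} if their vectors $x$ are linearly independent.

\subsection{Moments}
\begin{prop}\label{prop:moments}
Fix $r\geq1$ and $\lambda$. Let $\sum^*$ denote the sum over ordered $r$-tuples of independent mirrors near a point. Uniformly in $F$, $L$ and $d$,
\[
\E\sum\nolimits^*1=\lambda^r+O(n^{-3}),\qquad
\E\sum\nolimits^*|\langle\e_{H_1},\e_{H_2}\rangle|^2=O(n^{-1})\quad(r\geq2).
\]
\end{prop}
\begin{proof}
The case $r=1$ is Lemma \ref{lem:tube}. Let $r\geq2$ and $q=\binom r2$. Constants may depend on $r$ and $\lambda$. We work on $\SU(L)\backslash G(\R)$, where directions become points of a fixed sphere modulo phases. We claim that, for smooth phase-invariant functions $\varphi_i$ on the sphere with $|\varphi_i|\leq1$,
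\begin{equation}\label{eq:moment}
\E\sum\nolimits^*\prod_i\varphi_i(\e_{H_i})=\lambda^r\prod_i\int\varphi_i+O(n^{-3}),
\end{equation}
uniformly in the $\varphi_i$. This implies the proposition. Indeed, $|\langle\e,\e'\rangle|^2$ has mean $1/n$, and in coordinates it is a sum of $n^2$ products of such functions.

Fix types $\tau_i=(\fa_i,c_i)\in\T$ for $1\leq i\leq r$, and put $\lambda(\tau)=\lambda\delta(\tau)/\delta(\T)$. We apply Theorem \ref{thm:weil} to a product of $r$ functions. The $i$-th has as its finite part the indicator function of a compact open set that cuts out $\Omega(\tau_i)$ on the quadric $h=c_i$. Its real part has compact support and restricts to $\eta(t_x)\varphi_i(\e_x)$ on that quadric, where $0\leq\eta\leq1$ is smooth and supported in $(t/2,t)$.

The contribution of these types to \eqref{eq:moment}, with the cut-off $\eta$, is $w^{-r}\sum_TF_\Phi(T)$. Here $T$ has diagonal $(c_i)$, and its $q$ entries above the diagonal run over $F^q$. As a function of these entries, $F_\Phi$ is continuous with compact support on $\A_F^q$. We show below that its Fourier transform is summable over $F^q$, so Poisson summation applies. By Fubini's theorem, the contribution equals
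\[
\prod_i\lambda(\tau_i)\sum_{(u_{ij})\in F^q}\E\Bigl[\prod_i\eta(t_{x_i})\varphi_i(\e_{x_i})\prod_{i<j}\psi\bigl(\Tr(u_{ij}h(x_i,x_j))\bigr)\Bigr].
\]
The $x_i$ are now independent adelic points, with $x_i$ distributed on the product of $\Omega(\tau_i)$ and the real shell. We used that this set has measure $w\lambda(\tau_i)$.

As $\eta\uparrow1$, the term $(u_{ij})=0$ gives the main term of \eqref{eq:moment}. Every expectation above is a product over the places $v$. Fixing all variables except $x_i$ and $x_j$ bounds the factor at $v$ by $\kappa^{ij}_v(u_{ij})$. Here $\kappa^{ij}_v(0)=1$, and $\kappa^{ij}_v$ is otherwise the function of Section \ref{sec:local} for the pair $(\tau_i,\tau_j)$. At a prime $p$ it is formed with $c_{i,p},c_{j,p}$ and evaluated at a generator of $u_{ij}\fa_i^{-1}\bar\fa_j^{-1}\OO_p$. Take the geometric mean of these $q$ bounds. The non-zero terms then sum to at most
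\[
\prod_{i<j}\bigl(1+\Sigma(\tau_i,\tau_j)\bigr)-1,\qquad\text{where}\quad
\Sigma(\tau_i,\tau_j)=\sum_{u\in F^\times}\prod_v\kappa_v^{ij}(u)^{1/q}.
\]
Give $\T$ the probability weights $\lambda(\tau)/\lambda$. By H\"older's inequality, it remains to prove that
\begin{equation}\label{eq:sigma}
\E_{\tau,\tau'}\,\Sigma(\tau,\tau')^q\leq Cn^{-3q}.
\end{equation}

Fix $\tau=(\fa,c)$ and let $\tau'=(\fa',c')$ run over one genus in $\T$. The map $(\tau',u)\mapsto u\fa^{-1}\overline{\fa'}^{\,-1}$ to fractional ideals is at most $w$-to-one. Lemma \ref{lem:real} and the product formula for $cc'\Nm u$ therefore give
\[
\sum_{\tau'}\Sigma(\tau,\tau')\leq C\frac{n^3}{t^6}\prod_pZ_p(c_p,c'_p).
\]
By \eqref{eq:heavy}, Proposition \ref{prop:mass} and $\delta^{(d)}t^n\geq\lambda$,
\[
\Bigl(J\prod_pm_p(c_p)\Bigr)^{-1/n}\leq C\,\frac{t\,h_F^{1/n}}{n\sqrt D},
\]
and likewise for $\tau'$. Insert this into Proposition \ref{prop:Z} and use $h_F\leq D$. The powers of $t$ cancel, and
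\[
\sum_{\tau'}\Sigma(\tau,\tau')\leq C^{1+\omega(D)}D^{18/n}n^{-3}.
\]
The genus has at least $2^{-\omega(D)}h_F$ members, all of equal weight. So the mean of $\Sigma(\tau,\tau')^q$ over it is at most
\[
C^{1+\omega(D)}D^{18q/n}h_F^{-1}\,n^{-3q}.
\]
We have $C^{\omega(D)}=O(D^{1/8})$, and $h_F\gg D^{1/4}$ by Siegel's theorem \cite{Siegel}. This proves \eqref{eq:sigma} for large $n$.
\end{proof}

\subsection{Dependent mirrors}
Proposition \ref{prop:moments} says nothing about linearly dependent mirrors. We control them by an exchange argument. Fix a point of $\D_L$. An independent set of $r$ near mirrors is \textit{crowded} if two of its members satisfy $|\langle\e_H,\e_{H'}\rangle|\geq1/r$. It is \textit{closed} if its span contains the vector of no other near mirror. Let $I_r$, $I_r^{\mathrm{cr}}$ and $I'_r$ be the numbers of independent $r$-sets of near mirrors, of crowded ones, and of non-closed ones.

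\begin{lem}\label{lem:exchange}
We have $I'_r\leq(r+1)I_r^{\mathrm{cr}}$.
\end{lem}
\begin{proof}
Consider an $r$-dimensional subspace of $V$ that is spanned by near mirrors and contains $m>r$ of them. We count its bases consisting of near mirrors. Let $B$ be a non-crowded basis, and let $H$ be one of the other $m-r$ mirrors. The directions of $B\cup\{H\}$ are linearly dependent, so their Gram matrix is not strictly diagonally dominant. Hence $|\langle\e_H,\e_{H_1}\rangle|\geq1/r$ for some $H_1\in B$.

Since $H\neq H_1$, some $H_2\in B\setminus\{H_1\}$ occurs when the vector of $H$ is expanded in $B$. Replacing $H_2$ by $H$ gives a crowded basis $B'$. The pair $(B',H_2)$ determines $(B,H)$ up to $r$ choices, and each $B'$ admits at most $m-r$ choices of $H_2$. So there are at most $r$ times as many non-crowded bases as crowded ones. Now sum over the subspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:void}]
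All limits are taken as $n\to\infty$, uniformly in the remaining data. By Proposition \ref{prop:moments} and Lemma \ref{lem:exchange}, for each fixed $r$ we have $\E I_r\to\lambda^r/r!$ and $\E I'_r\to0$. Let $Y$ be the number of near mirrors, and put $I_0=1$. Since $\delta^{(d)}t^n\leq4\lambda$, it suffices to bound $\P(Y=0)$.

Fix an even integer $m$, and let $\mathcal B$ be the event that $I'_r>0$ for some $r\leq m$. Then $\P(\mathcal B)\to0$. A closed $r$-set extends to $Y-r$ independent $(r+1)$-sets. For any $K>r$, separating the cases $Y\leq K$ and $Y>K$ therefore gives
\[
\E[I_r1_{\mathcal B}]\leq K^r\P(\mathcal B)+\E I'_r+\frac{r+1}{K-r}\E I_{r+1}.
\]
Hence $\E[I_r1_{\mathcal B}]\to0$. Outside $\mathcal B$ we have $I_r=\binom Yr$ for $r\leq m$, and $Y>0$ on $\mathcal B$. By Bonferroni's inequality,
\[
\P(Y=0)\leq\sum_{r=0}^m(-1)^r\E[I_r(1-1_{\mathcal B})]\longrightarrow\sum_{r=0}^m\frac{(-\lambda)^r}{r!}.
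\]
The limit is less than $2e^{-\lambda}$ if $m$ is large.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
\subsection{Main results}\label{sub:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\beta=\beta(L)$. If $\beta=0$, there is no branch divisor and $a_0(L)=0$. Otherwise fix $\lambda>2$, let $n$ be large, and put
\[
s_1=\frac{1-\beta-2/n}{\beta},\qquad s_2=\frac{(4\lambda)^{1/n}}{\beta}.
\]
At most three indices $d$ occur, so
\[
\Lambda(s_1)\leq3(\beta+\beta s_1)^n\leq3e^{-2}<1/2 .
\]
Proposition \ref{prop:sandwich} gives $v(s_1)>1/2$. With \eqref{eq:C0}, this shows that $a_0(L)\leq(1+O(1/n))\beta$.

Choose $d$ with $\beta=(d-1)\delta_d^{1/n}$. If $d\mid d_H$, then $1+(d_H-1)s_2\geq(4\lambda/\delta^{(d)})^{1/n}$. By Proposition \ref{prop:sandwich} and Theorem \ref{thm:void}, $v(s_2)\leq2e^{-\lambda}$.

Suppose that $s>s_2$ and $v(s)>0$. Concavity of $v^{1/n}$ gives
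\[
\frac{s-s_2}{s-s_1}\leq\left(\frac{v(s_2)}{v(s_1)}\right)^{1/n}\leq(4e^{-\lambda})^{1/n}.
\]
It follows that
\[
\frac{\beta}{a_0(L)}\leq\beta s_1+\frac{\beta(s_2-s_1)}{1-(4e^{-\lambda})^{1/n}}
\leq1+\frac{(4\lambda)^{1/n}-1+(C_0+2)/n}{1-(4e^{-\lambda})^{1/n}}.
\]
As $n\to\infty$, the right side tends to $1+(C_0+2+\log4\lambda)/(\lambda-\log4)$. This is arbitrarily close to $1$ when $\lambda$ is large.
\end{proof}

\subsection{The best constant}\label{sub:constant}
\begin{proof}[Proof of Theorem \ref{thm:constant}]
By Theorem \ref{thm:main} we may replace $a_0$ by $\beta$. Note that
\[
c_F=\frac{2\pi e}{\sqrt D}\max_{d\mid w}\,(d-1)|1-\xi_d|,
\]
and that the maximum is attained at $d=w$. The upper bound thus follows from Proposition \ref{prop:degree} and Stirling's formula.

For the lower bound take $d=w$, so that $\delta^{(d)}=\delta_d$. By Proposition \ref{prop:mass}, it suffices to find, for every large $n$, a lattice and a type $(\OO_F,c)$ with $\prod_pm_p(c)\gg|1-\xi_w|^N$. We describe the form $h$.

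For $D\neq4$ take $\langle1\rangle^n\oplus\langle-1\rangle$, with $c=1$ if $D=3$ and $c=2$ otherwise. For $D=4$, let $K$ have Gram matrix $\left(\begin{smallmatrix}2&1+i\\1-i&2\end{smallmatrix}\right)$; its underlying $\Z$-lattice is the root lattice $D_4$. Take $K^m\oplus\langle2\rangle^j\oplus\langle-2\rangle$, where $n=2m+j$ with $j\in\{0,1\}$, and take $c=2$.

In each case $f(v_p(c))=0$ for all $p$, except that $f(1)\leq1$ at $p=2$ when $D=4$. By Lemma \ref{lem:alpha} (3), the product of the $\alpha_p(c)$ over the primes with $\gamma=0$ is bounded below. This settles $D=3$.

For $D\neq3$ it remains to bound $\alpha_2(2)$ from below. Here $M_1=L_2$. Split off the fixed summand $L'=\langle1\rangle^5$, or $L'=K^2$ if $D=4$. By the four squares theorem, primitive vectors of $L'_2$ represent every element of $\Z_2$, respectively $2\Z_2$. The density of $h$ on these vectors is continuous and positive on this compact set, hence bounded below. The form on the complement of $L'_2$ takes values in the same set. Integrating over the complement gives $\alpha_2(2)\gg1$, independently of $n$.
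\end{proof}

\subsection{Explicit estimation}\label{sub:explicit}
\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Proposition \ref{prop:sandwich}, $\M(1/s)$ is big if $\Lambda(s)<1$. Put $\rho_d=2\pi|1-\xi_d|/\sqrt D$. Proposition \ref{prop:degree} gives
\begin{equation}\label{eq:final}
\Lambda(s)\leq\zeta(\lfloor N/2\rfloor)L(1,\chi)\sum_{1<d\mid w}A_d|1-\xi_d|\,\frac{\rho_d^{\,n}\bigl((1+(d-1)s)^n-1\bigr)}{n!}.
\end{equation}

(1) Take $s=n/n_F$ and drop the term $-1$ in \eqref{eq:final}. The fraction becomes
\[
e^{\phi(n)}\frac{(n/e)^n}{n!},\qquad\text{where}\quad\phi(x)=x\log\Bigl(e\rho_d\Bigl(\frac1x+\frac{d-1}{n_F}\Bigr)\Bigr).
\]
The second factor decreases with $n$. The function $\phi$ is concave, and $\phi'(n_F)=\log(e\rho_dd/n_F)-1/d$ is negative because $e\rho_dd/n_F<1.08$ in all cases. So it is enough to check $n=n_F$ and $s=1$. We obtain the following bounds.
\[
\begin{array}{c|c|c|c}
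D&n&L(1,\chi)&\text{bound for }\Lambda(1)\\\hline
3&56&\pi/(3\sqrt3)&0.71\\
4&46&\pi/4&0.63\\
7&24&\pi/\sqrt7&0.57\\
\geq8&24&\leq1+\frac12\log D&0.40
\end{array}
\]

(2) For $D>4$, formula \eqref{eq:final} with $A_2=4$ gives
\[
\Lambda(1)\leq8\,\zeta(\lfloor N/2\rfloor)\Bigl(1+\frac12\log D\Bigr)(1-2^{-n})\frac{(8\pi/\sqrt D)^n}{n!}.
\]
In each of the stated ranges this decreases in $n$ and in $D$. At $(n,D)=(13,35)$, $(4,1000)$ and $(3,3000)$ it is less than $0.54$, $0.92$ and $0.93$, respectively.

(3) For $s=1/a$, the right side of \eqref{eq:final} tends to $0$ as $n+D\to\infty$. So we may fix $n$ and $F$. If $\M(a)$ is not big, then $\Lambda(1/a)\geq1$. By Proposition \ref{prop:degree}, $\prod_pm_p$ is then bounded below for some $d$. By Lemma \ref{lem:total}, this product with any one factor omitted is bounded above. Hence $(g_p+2)p^{-g_p}$ is bounded below, and $p^{g_p}$ is bounded above, uniformly in $p$ and $L$.

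Scale the form by a positive rational number so that $h(L_p,L_p)$ is $\OO_p$ or $p^{1/2}\OO_p$ for every $p$. Then $L$ is integral and has bounded determinant. There are only finitely many such lattices of a given rank, up to isometry.
\end{proof}

\end{document}
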